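\documentclass[10pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{Notation}{Notation}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Alternating monodromy by perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artebani and Pirola proved that every compact Riemann surface of genus $g>0$
carries meromorphic functions of degree $d$ with monodromy group $A_d$, as soon as
$d\geq 12g+4$. We give a short and elementary proof, which works for $d\geq 10g+3$
and yields larger families of such functions.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a meromorphic function of degree $d$ on a compact Riemann surface $X$ of
genus $g$. Loops in $\mathbb P^1$ which avoid the branch points permute the sheets
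of $f$, and these permutations form the \emph{monodromy group} $M(f)\subset S_d$.
This paper deals with the existence, on a given $X$, of functions such that
$$M(f)=A_d.$$

By work of Guralnick and his collaborators, $S_d$ and $A_d$ are the only monodromy
groups of indecomposable functions on the generic surface of genus $g>3$ (see
\cite{GM} and \cite{GS}). The alternating group was realized on the generic surface
by Fried, Klassen and Kopeliovich \cite{FKK} for $g=1$, $d\geq 4$, and by Magaard
and V\"olklein \cite{MV} for $g\geq 3$, $d\geq 2g+1$.

The case of an arbitrary surface is due to Artebani and Pirola. They show in
\cite[Theorem 1]{AP} that, for $g>0$ and $d\geq 12g+4$, every $X$ has a family of
dimension $[\frac{d+3}{2}]-2g+2$ of indecomposable functions of degree $d$ with
group $A_d$. Their method was taken up in \cite{BP}, \cite{FMNP} and \cite{MP}, and
we know of no other proof in the literature. We prove their theorem in the following
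stronger form.

\begin{teo}\label{main}
Let $X$ be a compact Riemann surface of genus $g>0$. For every integer $d\geq 10g+3$
there is an indecomposable function $f\in\mathbb C(X)$ of degree $d$ with
$M(f)=A_d$. Moreover, $X$ has families of such functions of every dimension up to
$d-2g+2$. In particular, it has one, $\mathcal F(X,d)$, with
$$\dim\mathcal F(X,d)=\Big[\frac{d+3}{2}\Big]-2g+2.$$
\end{teo}

Here is an outline of the proof. We start from a function $x$ on $X$ with simple
branching over $\mathbb C$, and we perturb it to a solution $f$ of
$$df=u^2dx,$$
where $u$ is a meromorphic function close to the constant $1$, with poles at the
zeros of $dx$. In section 3 we find $u$ by means of the Riemann--Roch theorem and the
implicit function theorem. The zeros of $dx$ turn into double poles of $f$, so the
ramification of $f$ over $\mathbb C$ comes only from the zeros of $u^2$. In section 4,
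Rouch\'e's theorem shows that all branch cycles over $\mathbb C$ are $3$-cycles.
They generate $M(f)$, which is therefore $A_d$. The families are then obtained by
counting the equations for an even branch divisor.

The mechanism is visible on $\mathbb P^1$. For $x=z^2$ and $t\neq 0$, the functions
$$u=1+\frac{2t}{z}-\frac{2t^2}{z^2},\qquad
f=z^2+8tz+\frac{16t^3}{z}-\frac{4t^4}{z^2}$$
satisfy $df=u^2dx$. The ramification point $z=0$ of $x$ is replaced by a double pole
and two nearby points of index $3$.

The idea of obtaining even monodromy from exact forms with even zeros, and that of
differentiating the quadratic period map, are taken from \cite{AP}. The equation
$df=u^2\omega$, for a form $\omega$ with even divisor, is studied in \cite{FMNP} and
\cite{MP}; in the latter paper $X$ is hyperelliptic and the poles are placed at the
Weierstrass points. Multiplying a form by a function to control its periods is also
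the method of Gunning and Narasimhan \cite{GN}.

The simplification comes from the choice $\omega=dx$. This form is not a square, but it
is already exact, so we can linearize at the known solution $u=1$. In \cite{AP} one
works with sections of a spin bundle, and no nonzero solution is known in advance. One
must then find a smooth point on every component of the space of solutions, using a
cohomological surjectivity lemma, and compare several such spaces to prevent the degree
from dropping. The group is identified by a case analysis for primitivity and a count of
parameters on Hurwitz schemes. None of these steps is needed here.

\section{Preliminaries and Notation}

We use the basic facts on monodromy and the Riemann--Roch theorem as they are found in
\cite{Mi}. The group $M(f)$ is transitive. A simple loop around $c\in\mathbb P^1$ gives
the \emph{branch cycle} at $c$, a permutation whose cycle lengths are the ramification
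indices $e_f(T)$, $T\in f^{-1}(c)$. For a standard system of loops the branch cycles
generate $M(f)$ and their product is the identity. Hence \emph{$M(f)$ is generated by the
branch cycles over $\mathbb C$}. A factorization of $f$ into maps of degree $>1$ divides
the sheets into blocks; since $A_d$ is primitive, a function with $M(f)=A_d$ is
indecomposable.

The two lemmas of this section are classical. We include their proofs for completeness.

\begin{Lemma}\label{group}
A transitive subgroup $G$ of $S_d$, $d\geq 3$, generated by $3$-cycles is equal to $A_d$.
\end{Lemma}
\begin{proof}
Let $I\subset\{1,\dots,d\}$ be maximal such that $|I|\geq 3$ and $\Alt(I)\subset G$. If
$I$ is a proper subset, some generator does not preserve it, so $G$ contains a cycle
$(a\,b\,c)$ with $a\in I$, $c\notin I$. If $b\in I$, then $G$ contains $(a\,b\,j)$ for all
$j\neq a,b$ in $I\cup\{c\}$. If $b\notin I$, conjugation by $\Alt(I)$ gives $(j\,b\,c)\in G$
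for all $j\in I$. In both cases these cycles generate $\Alt(I\cup\{b,c\})$, against
maximality.
\end{proof}

\begin{Notation}
For an effective divisor $D$ on $X$, we write $[D]$ both for its support and for the
corresponding reduced divisor, and we set $L(D)=H^0(X,\mathcal O_X(D))$. The polar divisor
of a function $f$ is $(f)_\infty$.
\end{Notation}

By Riemann--Roch, $\dim L(D)=\deg(D)-g+1$ if $\deg(D)>2g-2$. If $\deg(D)\geq 2g+1$, then
$D$ is very ample, so each of the conditions
$$h\in L(D-P),\qquad dh(Q)=0,\qquad h(Q)=h(Q'),$$
where $P\in[D]$ and $Q\neq Q'$ lie outside $[D]$, defines a proper subspace of $L(D)$.
We can therefore choose $h\in L(D)$ outside any finite number of these subspaces.

\begin{Lemma}\label{morse}
Let $D$ be an effective divisor of degree at least $2g+1$. There is a function $x$ with
$(x)_\infty=D$ such that the zeros of $dx$ are simple and have distinct images under $x$.
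\end{Lemma}
\begin{proof}
Take $x_0$ with $(x_0)_\infty=D$; small perturbations in $L(D)$ keep this property. Choose
$h\in L(D)$ with $dh\neq 0$ at the zeros of $dx_0$. Then $dh\neq 0$ at the zeros of
$d(x_0+th)$, and these are simple unless $-t$ is a branch point of $dx_0/dh$. So, for a
suitable small $t$, the differential of $x_1=x_0+th$ has simple zeros $Q_i$.

Now choose $h_1\in L(D)$ with distinct values at the $Q_i$. For small $t$, the zeros of
$d(x_1+th_1)$ remain simple and move holomorphically. Their images are
$x_1(Q_i)+th_1(Q_i)+O(t^2)$, which are distinct for small $t\neq 0$.
\end{proof}

\section{Exact forms with even zeros}

Fix an effective divisor $D$ of degree $n\geq 2g+1$ whose support has $k$ points, and a
function $x$ as in Lemma \ref{morse}. Let $R=Q_1+\dots+Q_r$ be the divisor of zeros of
$dx$. Then:
$$\operatorname{div}(dx)=R-D-[D],\qquad r=n+k+2g-2.\eqno(\star)$$
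On the open surface $Y=X\setminus[D+R]$ the form $dx$ has neither zeros nor poles.

\begin{prop}\label{exact}
For all small $t\in\mathbb C\setminus\{0\}$ there are $u_t\in L(2R)$ and
$f_t\in\mathbb C(X)$ such that:
\begin{itemize}
\item[1)] $df_t=u_t^2dx$;
\item[2)] as $t\to 0$, $u_t\to 1$ in $L(2R)$ and $f_t\to x$ uniformly on compact subsets
of $Y$;
\item[3)] $(f_t)_\infty=D+2R$.
\end{itemize}
\end{prop}
\begin{proof}
Consider the quadratic map
$$\Upsilon:L(2R)\rightarrow H^1(Y,\mathbb C),\qquad u\mapsto[u^2dx].$$
It vanishes at $u=1$, where its differential is $v\mapsto 2[v\,dx]$.

A primitive on $Y$ of a form $v\,dx$, $v\in L(2R)$, is meromorphic on $X$. By $(\star)$,
these forms are exactly those with poles bounded by $R+D+[D]$. Since the differential of a
meromorphic function $h$ has no simple poles, $dh$ is one of them if and only if
$h\in L(D)$. Therefore
$$\ker d\Upsilon(1)=\{dh/dx: h\in L(D)\},$$
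a space of dimension $n-g$. By Riemann--Roch and $(\star)$, the rank of $d\Upsilon(1)$ is
$$(2r-g+1)-(n-g)=2g+(r+k)-1=\dim H^1(Y,\mathbb C).$$
So $d\Upsilon(1)$ is onto and, by the implicit function theorem, every vector in its kernel
is tangent to a holomorphic arc in $\Upsilon^{-1}(0)$.

Choose $h\in L(D)$ with $dh(Q_i)\neq 0$ for all $i$, and take an arc
$$u_t=1+t\,\frac{dh}{dx}+O(t^2)$$
in $\Upsilon^{-1}(0)$. Let $f_t$ be the primitive of $u_t^2dx$ which agrees with $x$ at a
fixed point of $Y$. Then 1) and 2) hold.

Let $t\neq 0$ be small. At the points of $[D]$ the function $u_t$ is finite and nonzero, so
$f_t$ and $x$ have poles of the same order. At $Q_i$ the function $dh/dx$ has a pole, hence
so does $u_t$. Its order is $1$ or $2$, and accordingly $u_t^2dx$ has a pole of order $1$ or
$3$. The first case is impossible for an exact form. Thus $f_t$ has a double pole at $Q_i$,
which proves 3).
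\end{proof}

\section{Maps with alternating monodromy}

We keep the notation of section 3. By $(\star)$, the functions $f_t$ have degree
$$d=n+2r=3n+2k+4g-4.\eqno(\star\star)$$

\begin{prop}\label{cycles}
For small $t\neq 0$, the branch cycle of $f_t$ at every branch point $c\in\mathbb C$ is a
$3$-cycle. In particular, $M(f_t)=A_d$.
\end{prop}
\begin{proof}
Set $c_i=x(Q_i)$ and take a local coordinate $z_i$ at $Q_i$ with $x=c_i+z_i^2$. As the
$c_i$ are distinct, we can fix $\rho>0$ such that each coordinate is defined on a closed
disc $|z_i|\leq 2\rho$ and the discs
$$\Delta_i=\{c\in\mathbb C:|c-c_i|<2\rho^2\}$$
are disjoint. Let $U_i=\{|z_i|<\rho\}$ and $V_i=\{|z_i|<2\rho\}$. By Proposition
\ref{exact}, for small $t\neq 0$ the function $u_t$ has no zeros on the compact set
$X\setminus\bigcup U_i$, and $|f_t-x|<\rho^2$ on all the circles $\partial U_i$ and
$\partial V_i$.

The only pole of $f_t$ in $V_i$ is the double pole $Q_i$. We compare $f_t-c$ with $x-c$,
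for $c\in\mathbb C$, by Rouch\'e's theorem, which preserves the number of zeros minus the
number of poles, counted with multiplicity.
\begin{itemize}
\item[a)] If $c\notin\Delta_i$, then $|x-c|\geq\rho^2$ on $\partial U_i$ and $x-c$ has no
zeros in $U_i$. So $f_t-c$ has two zeros in $U_i$.
\item[b)] If $c\in\Delta_i$, then $|x-c|\geq\rho^2$ on $\partial V_i$ and $x-c$ has two
zeros in $V_i$. So $f_t-c$ has four zeros in $V_i$.
\end{itemize}

Let $T$ be a ramification point of $f_t$ over $c\in\mathbb C$. It is not a pole, so $T\in Y$
and $dx(T)\neq 0$. Hence $u_t(T)=0$, the point $T$ lies in some $U_i$, and
$$e_{f_t}(T)=2\ord_T(u_t)+1\geq 3.$$
By a) we have $c\in\Delta_i$, so $i$ depends only on $c$. By b), the indices of the
ramification points over $c$ add up to at most $4$. Thus $T$ is the only one, and its index,
being odd, is $3$. The last assertion follows from Lemma \ref{group}.
\end{proof}

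We now turn to families. Let $d>2g-2$. The spaces $L(E)$, for $E$ effective of degree $d$,
form a vector bundle of rank $d-g+1$ on the symmetric product $X^{(d)}$ (see
\cite[Chapter IV]{ACGH}). Through $f\mapsto((f)_\infty,f)$, the functions of degree $d$ on
$X$ form an open subset $\mathcal M$ of this bundle, a complex manifold of dimension
$2d-g+1$. By a \emph{family} we mean a locally closed complex submanifold of $\mathcal M$.

\begin{prop}\label{dimension}
The set $\mathcal A=\{f\in\mathcal M:M(f)=A_d\}$ is a locally closed analytic subset of
$\mathcal M$, of dimension at least $d-2g+2$ at each of its points.
\end{prop}
\begin{proof}
Set $m=d+g-1$. By Hurwitz's formula, the branch divisor
$$\beta(f)=\sum_{T\in X}(e_f(T)-1)\cdot f(T)$$
has degree $2m$, so it is a point of the space $\mathbb P^{2m}$ of binary forms of degree
$2m$. The map $\beta:\mathcal M\to\mathbb P^{2m}$ is holomorphic: in local coordinates, the
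power sums of the critical values of $f$ on a small disc are the integrals
$\frac{1}{2\pi i}\oint f^jf''/f'\,dz$.

The multiplicity of $\beta(f)$ at $c$ is $d-|f^{-1}(c)|$, which has the same parity as the
branch cycle at $c$. Hence $M(f)\subset A_d$ if and only if $\beta(f)$ lies in the set
$\Sigma$ of squares. Squaring embeds $\mathbb P^m$ in $\mathbb P^{2m}$, so $\Sigma$ is a closed
submanifold of codimension $m$. Then $\beta^{-1}(\Sigma)$ is locally defined by $m$ equations,
and its dimension is everywhere at least
$$(2d-g+1)-m=d-2g+2.$$

Finally, let $f\in\mathcal A$ and fix finitely many loops whose permutations generate $M(f)$.
For all functions near $f$, these loops still avoid the branch points and, by continuity,
induce the same permutations. So $\mathcal A$ is open in $\beta^{-1}(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $d\geq 10g+3$, choose $k\in\{1,2,3\}$ such that $d-4g+4-2k=3n$ for an integer $n$. Then
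$3n\geq 6g+1$, so $n\geq 2g+1\geq k$, and there is an effective divisor $D$ of degree $n$ whose
support has $k$ points. By $(\star\star)$ and Proposition \ref{cycles}, the set $\mathcal A$ is
not empty, and we saw in section 2 that its elements are indecomposable.

By Proposition \ref{dimension}, a neighbourhood of a smooth point of $\mathcal A$ contains
submanifolds of every dimension from $0$ to $d-2g+2$. The number $[\frac{d+3}{2}]-2g+2$ lies in
this range.
\end{proof}

\begin{remark}
The functions constructed in \cite{AP} have a further property, which is not part of the
statement of their Theorem 1: all ramification indices are odd, including those at the poles.
The functions $f_t$ have double poles, so they do not share it. On the other hand, over
$\mathbb C$ they have only ramification points of index $3$, with distinct images, and this holds
on every surface $X$.
\end{remark}

\begin{thebibliography}{99}

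\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
\emph{Geometry of algebraic curves, Vol. I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem{AP} M. Artebani and G. P. Pirola, \emph{Algebraic functions with even monodromy},
Proc. Amer. Math. Soc. 133 (2005), 331--341; arXiv:math/0312025.

\bibitem{BP} S. Brivio and G. P. Pirola, \emph{Alternating groups and rational functions on
surfaces}, arXiv:math/0401107.

\bibitem{FMNP} G. Farkas, R. Moschetti, J. C. Naranjo and G. P. Pirola, \emph{Alternating
Catalan numbers and curves with triple ramification}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
22 (2021), 665--690.

\bibitem{FKK} M. Fried, E. Klassen and Y. Kopeliovich, \emph{Realizing alternating groups as
monodromy groups of genus one covers}, Proc. Amer. Math. Soc. 129 (2001), 111--119.

\bibitem{GN} R. C. Gunning and R. Narasimhan, \emph{Immersion of open Riemann surfaces},
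Math. Ann. 174 (1967), 103--108.

\bibitem{GM} R. Guralnick and K. Magaard, \emph{On the minimal degree of a primitive
permutation group}, J. Algebra 207 (1998), 127--145.

\bibitem{GS} R. Guralnick and J. Shareshian, \emph{Symmetric and alternating groups as
monodromy groups of Riemann surfaces I}, Mem. Amer. Math. Soc. 189 (2007).

\bibitem{MV} K. Magaard and H. V\"olklein, \emph{The monodromy group of a function on a general
curve}, Israel J. Math. 141 (2004), 355--368; arXiv:math/0304130.

\bibitem{Mi} R. Miranda, \emph{Algebraic curves and Riemann surfaces}, Grad. Stud. Math. 5,
Amer. Math. Soc., 1995.

\bibitem{MP} R. Moschetti and G. P. Pirola, \emph{Hyperelliptic odd coverings},
arXiv:2011.12159.

\end{thebibliography}

\end{document}
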